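\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GR}{G_{\R}}
\newcommand{\KC}{K_{\C}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[A short proof of the non-Hermitian Gindikin--Matsuki conjecture]
{A short proof of the Gindikin--Matsuki conjecture for non-Hermitian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ and $S'$ be dual $\KC$- and $\GR$-orbits on a flag manifold $X$, with $S\neq X$ and $\GR$ simple of non-Hermitian type. Matsuki proved that the identity component of the set of $x$ for which $xS\cap S'$ is nonempty and compact is the Akhiezer--Gindikin domain. We give a short proof that assumes no previously known case or inclusion. In particular, we replace the Fels--Huckleberry theorem, on which the known proof rests, by an elementary estimate.
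\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex semisimple Lie group and $\GR$ a connected real form. Fix a Cartan decomposition $\fg_\R=\fk\oplus\fm$, with involution $\theta$, and an Iwasawa decomposition $\GR=KAN$ with $\fa\subset\fm$. Let $\KC\subset G$ be the complexification of $K$. The \emph{Akhiezer--Gindikin domain} \cite{AG} is
\[
D=\GR\exp(i\omega)\KC,\qquad
\omega=\{Z\in\fa: |\alpha(Z)|<\pi/2\text{ for all restricted roots }\alpha\}.
\]

Let $X=G/P$, with $P$ any parabolic subgroup. \emph{Matsuki duality} \cite{M88,BL} says that the relation ``$S\cap S'$ is nonempty and compact'' is a bijection between the $\KC$-orbits $S$ and the $\GR$-orbits $S'$ on $X$, and that for a dual pair $S\cap S'$ is a single $K$-orbit. Gindikin and Matsuki \cite{GM} defined
\[
C(S)=\{x\in G: xS\cap S'\text{ is nonempty and compact}\}.
\]
Let $C(S)_0$ be its connected component containing $1$. The non-Hermitian case of their conjecture is the main result of \cite{MII} (Corollary 1.5 there).

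\begin{theorem}[Matsuki]
Suppose that $\fg_\R$ is simple and of non-Hermitian type, so that $\fk$ is semisimple. Then $C(S)_0=D$ for every flag manifold $X=G/P$ and every $\KC$-orbit $S\ne X$.
\end{theorem}

\subsection*{The known proof}
The simplest complete proof I know of has four parts.
\begin{enumerate}
\item[(A)] \emph{The inclusion $D\subset C(S)$.} For the open orbit on the full flag manifold this is due to Huckleberry \cite{H}, with another proof by Matsuki \cite{M03}. It is transferred to all orbits by \cite[Propositions 8.1 and 8.3]{GM}.
\item[(B)] \emph{The hypersurface theorem} (essentially Lemma \ref{hyp} below). Fels and Huckleberry \cite{FH} prove it using Kobayashi hyperbolicity and a study of generic points of $\partial D$; see also \cite{FHW}. Matsuki's proof \cite[Corollary 1.8]{MI} uses a Jordan decomposition for $\GR\backslash G/\KC$, a stratification of $\partial D$ by nilpotent orbits, and a special $\KC$-orbit lying in the closure of every orbit of codimension one.
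\item[(C)] \emph{Open $S$.} This is due to Barchini \cite{B} for the full flag manifold and to Matsuki \cite[Corollary 1.4]{MI} in general.
\item[(D)] \emph{Non-open $S$.} In \cite{MII} this is reduced to (A) and (B) by a connectedness theorem. The reduction uses induction along a chain of $\mathbb P^1$-fibrations, the description of the real orbits on the fibres for each type of root, and the duality of closure relations.
\end{enumerate}
Huckleberry and Ntatin \cite{HN} gave an approach by Schubert slices, with $C(S)$ replaced by its interior. It also relies on (A) and (B); see \cite[Remark 1.6]{MI} for comments on it. The Hermitian case, which we do not treat, was completed in \cite{MIII}.

\subsection*{What is new}
The statement is Matsuki's; the contribution here is a proof that quotes none of (A)--(D).
\begin{itemize}
\item One flow on $X$ gives (A) for all orbits at once. It also shows that the topology of all orbit intersections is constant on $D$ (Lemma \ref{iso}).
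\item Part (B) follows from the one-line estimate \eqref{est}. Neither hyperbolicity nor the fine structure of $\partial D$ is needed.
\item The connectedness in (D) follows by passing to a limit from $D$ (Lemma \ref{conn}), with no induction, root types or closure relations.
\item Part (C) follows in a few lines from the same Lemma \ref{schub} that handles the other orbits.
\end{itemize}

Several ideas are borrowed, though we prove everything we need about them. Minimal Schubert varieties, their incidence hypersurfaces, and in essence Lemma \ref{dual} come from Huckleberry and Wolf \cite{HW}. The representation in Lemma \ref{hyp} is the one used to prove hyperbolicity in \cite{H,FH}, and the noncompact stabilizers at its end go back to \cite{AG}. The transversality \eqref{trans} is a form of the key computation in \cite{M03}; we integrate it as in the isotopy theorems of Ehresmann and Thom. Lemma \ref{conn} is the counterpart of \cite[Theorem 1.4]{MII}, and the deduction of its second assertion from its first is Matsuki's. Our proof of the first assertion is a version of Zariski's connectedness principle; limits of connected intersections also occur in \cite{HN}.

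\subsection*{Background}
Fix a Borel subgroup $B\supset AN$ of $G$. The Iwasawa decomposition gives $\fg=\fb+\fk_\C$, so $B\KC$ is open and dense in $G$. It also gives $\GR F=KF$ for every $B$-stable set $F\subset X$. Thus, for closed $B$-stable $F$, \emph{the set $KF$ is compact and $\GR$-stable}.

Besides Matsuki duality and basic Lie theory and algebraic geometry, we use three standard facts.
\begin{enumerate}
\item[(F1)] (Bruhat decomposition.) There are finitely many $B$-orbits $Y^\circ$ on $X$, each an affine space. Their closures $Y$ are the \emph{Schubert varieties}. Write $Y_\infty=Y\setminus Y^\circ$; this is a union of Schubert varieties of smaller dimension. If $\dim Y>0$, then $Y=QY_\infty$ for some parabolic subgroup $Q\supset B$ with $\dim Q/B=1$.
\item[(F2)] The Picard group of $G$ is finite, and nowhere vanishing regular functions on $G$ are constant \cite{KKLV,KKV}.
\item[(F3)] (Remmert \cite{GR}.) The image of a proper holomorphic map of complex spaces is a closed analytic set.
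\end{enumerate}
Dimensions are complex, and topological terms refer to the classical topology unless we say otherwise. The hypothesis on $\fg_\R$ enters only through Lemma \ref{hyp}.

\section{Inside the domain}

\begin{lemma}\label{iso}
The set $D$ is open and connected. For each $y\in D$ there is a diffeomorphism $\Phi$ of $X$ such that $\Phi(O)=O$ for every $\GR$-orbit $O$ and $\Phi(S)=yS$ for every $\KC$-orbit $S$.
\end{lemma}

\begin{proof}
The set $\hat\omega=\Ad(K)\omega$ consists of the $Z\in\fm$ for which all eigenvalues of $\ad Z$ lie in $(-\pi/2,\pi/2)$. It is open in $\fm$ and connected. Let $Z\in\hat\omega$ and $a=\exp(iZ)$. For $\xi\in\fm$ we have, modulo $\fk_\C$,
\[
\Ad(a)^{-1}\xi\equiv\cos(\ad Z)\,\xi,\qquad
\frac{d}{ds}\Big|_{s=0}a^{-1}\exp\bigl(i(Z+s\xi)\bigr)\equiv i\,\frac{\sin(\ad Z)}{\ad Z}\,\xi .
\]
Both $\cos(\ad Z)$ and $\sin(\ad Z)/\ad Z$ are invertible on $\fm$. So $(g,Z,k)\mapsto g\exp(iZ)k$ is a submersion $\GR\times\hat\omega\times\KC\to G$, and its image $D$ is open and connected.

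The first formula also shows that $\Ad(a)^{-1}\fg_\R+\fk_\C$ contains $\fm+i\fk=i\fu$, where $\fu=\fk+i\fm$ is the compact real form. Write $\xi\cdot p\in T_pX$ for the infinitesimal action. The compact form of $G$ is transitive on $X$, so $(i\fu)\cdot p=i(\fu\cdot p)=T_pX$ for all $p$. Translating by $a$ gives
\begin{equation}\label{trans}
\fg_\R\cdot p+(\Ad(a)\fk_\C)\cdot p=T_pX\qquad\text{for all }p\in X.
\end{equation}

Now let $y=g\exp(iZ)k$ with $g\in\GR$, $Z\in\omega$, $k\in\KC$, and put $a_t=\exp(itZ)$ for $0\le t\le1$. A surjection of smooth vector bundles has a smooth right inverse. So by \eqref{trans} there are smooth maps $\xi:[0,1]\times X\to\fg_\R$ and $\eta:[0,1]\times X\to\fk_\C$ with
\[
\xi(t,p)\cdot p=\bigl(iZ+\Ad(a_t)\eta(t,p)\bigr)\cdot p .
\]
Let $\varphi_t$ be the flow of this time-dependent vector field on the compact manifold $X$. The curves $p_t=\varphi_t(p)$ and $q_t=a_t^{-1}p_t$ satisfy
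\[
\dot p_t=\xi(t,p_t)\cdot p_t,\qquad \dot q_t=\eta(t,p_t)\cdot q_t .
\]
By uniqueness of solutions, $p_t=g_tp$, where $g_t\in\GR$ solves $\dot g_tg_t^{-1}=\xi(t,p_t)$ with $g_0=1$. Likewise $q_t\in\KC p$. So the bijection $\varphi_1$ preserves each $\GR$-orbit, and the bijection $a_1^{-1}\varphi_1$ preserves each $\KC$-orbit. Take $\Phi=g\varphi_1$.
\end{proof}

\section{The boundary of the domain}

\begin{lemma}\label{hyp}
Let $\fg_\R$ be simple and non-Hermitian. If $H\subset G$ is an irreducible algebraic hypersurface with $BH\KC=H$, then $\partial D\subset KH$.
\end{lemma}

\begin{proof}
By (F2), a positive multiple of $H$ is the divisor of a regular function $f$, unique up to a scalar. So $f$ is an eigenfunction for left translation by $B$ and for right translation by $\KC$. Since $\KC$ is connected and semisimple, $f$ is right $\KC$-\emph{invariant}.

Let $G$ act on regular functions by $(gv)(y)=v(g^{-1}y)$. The cone
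\[
\mathcal C=\{\lambda\, kf:\lambda\in\C,\ k\in K\}
\]
is $\GR$-stable, because $\GR=KAN$. Its span $V$ is a finite-dimensional representation of $\GR$ consisting of right $\KC$-invariant functions. Fix a norm on $V$. As $f$ is not constant and $\fg_\R$ is simple, $\fg_\R$ acts faithfully on $V$. A nonzero element of $\fm$ acts diagonalizably with real eigenvalues and trace zero, so it has a positive eigenvalue. Since $\GR=K\exp\fm$, any subset of $\GR$ that is bounded in $\operatorname{End}(V)$ is therefore relatively compact in $\GR$.

Let $x\in\ol D\setminus KH$. We must show that $x\in D$. We have $(kf)(x)\neq0$ for all $k\in K$. By compactness of $K$ and of $T=\exp(i\ol\omega)$, there are an open neighbourhood $W$ of $x$ and constants $c,c'>0$ such that
\[
|v(y)|\ge c\|v\|\quad\text{and}\quad |v(a)|\le c'\|v\|\qquad(v\in\mathcal C,\ y\in W,\ a\in T).
\]
Put $\Lambda=\{g\in\GR: gT\KC\cap W\ne\emptyset\}$. If $g\in\Lambda$, say $gak\in W$, then
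\begin{equation}\label{est}
c\,\|gv\|\le|(gv)(gak)|=|v(a)|\le c'\|v\|\qquad\text{for all }v\in\mathcal C.
\end{equation}
Since $\mathcal C$ spans $V$, the set $\Lambda$ is relatively compact.

The closed set $\ol\Lambda\,T\KC$ contains $W\cap D$, and hence contains $x$. So $x\in ga\KC$ with $g\in\GR$, $a=\exp(iZ)$ and $Z\in\ol\omega$. Suppose that $\alpha(Z)=\pi/2$ for some restricted root $\alpha$. Take a nonzero root vector $e\in\fg_\R$ for $\alpha$ and put $\xi=e-\theta e\in\fm\setminus\{0\}$. Then
\[
\Ad(a)^{-1}\xi=-i(e+\theta e)\in\fk_\C ,
\]
so $x\in g\exp(t\xi)a\KC$ for every real $t$. Thus $\Lambda$ contains the unbounded set $g\exp(\R\xi)$, a contradiction. Hence $Z\in\omega$ and $x\in D$.
\end{proof}

\begin{lemma}\label{schub}
Let $E\subset X$ be nonempty, Zariski closed and $\KC$-stable. Let $Y$ be a Schubert variety of least dimension among those meeting $E$.
\begin{enumerate}
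\item[(a)] $E\cap KY_\infty=\emptyset$, and $E\cap Y$ is finite.
\item[(b)] $yE\cap Y\ne\emptyset$ for all $y\in G$.
\item[(c)] If $\fg_\R$ is simple and non-Hermitian and $E\ne X$, then $xE\cap KY_\infty\ne\emptyset$ for all $x\in\partial D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By minimality $E$ misses $Y_\infty$, and hence misses $KY_\infty$. So $E\cap Y$ is a complete subvariety of the affine space $Y^\circ$, and is finite.

(b) The condition on $y$ is closed, and it holds on the dense set $B\KC$.

(c) If $Y$ were a point, (b) would give $E=X$. So $Y=QY_\infty$ with $Q$ as in (F1). The set
\[
J=\{y\in G: yE\cap Y_\infty\neq\emptyset\}
\]
is Zariski closed, since $X$ is complete. It satisfies $BJ\KC=J$ and $1\notin J$. By (b) we have $QJ=G$, so
\[
\dim G\le\dim J+\dim Q/B=\dim J+1 .
\]
Thus some irreducible component $H$ of $J$ is a hypersurface. It is stable under the connected groups $B$ and $\KC$. By Lemma \ref{hyp}, $\partial D\subset KH\subset KJ$, which is the assertion.
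\end{proof}

\section{Intersections with a Schubert variety}

In this section $S$ is any $\KC$-orbit on $X$, and $Y$ is a Schubert variety of least dimension among those meeting $\ol S$. For $y\in G$ define the compact set
\[
I_y=y\ol S\cap KY .
\]

\begin{lemma}\label{dual}
The orbit $S'$ is a relatively open subset of $KY$ disjoint from $KY_\infty$, and $I_1=S\cap S'$.
\end{lemma}

\begin{proof}
Let $p\in\ol S\cap Y$. By Lemma \ref{schub}(a), $p$ is isolated in this intersection. This gives the first of the inequalities
\begin{equation}\label{dim}
\dim S+\dim Y\le\dim X\le\dim\KC p+\dim Y,
\end{equation}
and the second follows from $\fg=\fk_\C+\fb$. Orbits in $\ol S\setminus S$ have smaller dimension than $S$, so $p\in S$. Hence $I_1=K(\ol S\cap Y)$ is a nonempty finite union of $K$-orbits contained in $S$.

If a $\GR$-orbit in $KY$ meets $S$, it therefore meets $S$ in a finite union of $K$-orbits. This is a compact set, so the orbit is $S'$. Thus $\GR S\cap KY=S'$ and $I_1=S\cap S'$. By \eqref{trans} with $a=1$, the action map $\GR\times S\to X$ is a submersion. So $\GR S$ is open in $X$, and $S'$ is open in $KY$. Finally, $KY_\infty$ is $\GR$-stable and misses $S$, so it misses $S'$.
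\end{proof}

\begin{lemma}\label{conn}
If $x\in\ol D$, then $I_x$ is connected. If $x\in\ol D\cap C(S)$, then $I_x=xS\cap S'$.
\end{lemma}

\begin{proof}
For $y\in D$, Lemmas \ref{iso} and \ref{dual} give $I_y=\Phi(I_1)=\Phi(S\cap S')$. This is connected, since $S\cap S'$ is an orbit of the connected group $K$. For the first assertion it is thus enough to show that if $I_x$ is disconnected, then so is $I_y$ for all $y$ near $x$.

Suppose that $I_x\subset U_1\cup U_2$, where $U_1,U_2$ are disjoint open subsets of $X$ that both meet $I_x$. By compactness there is a connected open neighbourhood $W$ of $x$ such that $I_y\subset U_1\cup U_2$ for all $y\in W$. Fix $j\in\{1,2\}$. We show that $I_y$ meets $U_j$ for every $y\in W$.

Choose $k\in K$ such that $x\ol S\cap kY$ meets $U_j$, and put
\[
\Gamma=\{(y,p)\in G\times X: p\in y\ol S\cap kY\}.
\]
The preimages of $kY$ and $\ol S$ in $G$ are irreducible, since $P$ is connected. The variety $\Gamma$ is the image of their product under $(u,v)\mapsto(uv^{-1},uP)$, so it is irreducible too. The projection $\pi:\Gamma\to G$ is proper, and it is surjective by Lemma \ref{schub}(b). By generic smoothness, $\pi$ is a submersion on a dense open set of smooth points of $\Gamma$.

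The set $\Gamma_j=\Gamma\cap(W\times U_j)$ is nonempty and open in $\Gamma$, so $\pi(\Gamma_j)$ has an interior point. Also $\Gamma_j$ is closed in $\pi^{-1}(W)$, so $\pi:\Gamma_j\to W$ is proper, and $\pi(\Gamma_j)$ is analytic in $W$ by (F3). As $W$ is connected, $\pi(\Gamma_j)=W$. This proves the first assertion.

The set $xS\cap S'$ is open in $I_x$, because $S$ is open in $\ol S$ and $S'$ is open in $KY$. If $x\in\ol D\cap C(S)$, it is also nonempty and compact, so it is all of the connected set $I_x$.
\end{proof}

\section{Proof of the theorem}

For $y\in D$, Lemma \ref{iso} gives $yS\cap S'=\Phi(S\cap S')$, which is nonempty and compact. So $D\subset C(S)$. Since $D$ is open, connected and contains $1$, it remains to show that $C(S)$ misses $\partial D$. Suppose that $x\in\partial D\cap C(S)$.

\emph{If $S$ is not open}, take $E=\ol S\ne X$ and choose $Y$ as in Lemma \ref{schub}. By Lemma \ref{conn}, $xE\cap KY\subset S'$. By Lemma \ref{dual}, $S'$ misses $KY_\infty$. So $xE\cap KY_\infty=\emptyset$, contradicting Lemma \ref{schub}(c).

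\emph{If $S$ is open}, take $E=X\setminus S$, which is nonempty, and choose $Y$ as in Lemma \ref{schub}. Then $KY_\infty\subset S$ by Lemma \ref{schub}(a). A $\GR$-orbit contained in $S$ can only be dual to $S$, so $KY_\infty\subset S'$. The set $xS\cap S'$ is nonempty, compact and open in the connected set $S'$, so $S'\subset xS$. Hence again $xE\cap KY_\infty=\emptyset$, contradicting Lemma \ref{schub}(c). \qed

\begin{remark}
The inductive tool \cite[Theorem 1.2]{MII} is not needed above and is not reproved. Its consequence \cite[Theorem 1.4]{MII}, which is used for Hermitian groups in \cite{MIII}, follows from Lemmas \ref{dual} and \ref{conn}, since these hold for every $\GR$.

To see this, use the notation of \cite{MII}, regard double cosets as orbits, and conjugate so that $AN\subset B\subset P$. Then $S'_{\rm op}=KB/B$. The Schubert variety $\tilde Y=P_{\alpha_\ell}\cdots P_{\alpha_{k+1}}/B$ meets $\ol{S_k}$ and has dimension at most $\operatorname{codim}S_k$. It has the least possible dimension, because the second inequality in \eqref{dim} holds for any Schubert variety through $p$. So Lemma \ref{conn} shows that $I_k=x\ol{S_k}\cap K\tilde Y$ is connected for $x\in\ol D$, which is part (i) of that theorem.

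Let $\rho:G/B\to G/P$ be the projection, so that $\rho^{-1}(\ol S)=\ol{S_k}$. In the same way $\rho(\tilde Y)$ has least dimension for $\ol S$. For $x\in\ol D\cap C(S)$, Lemma \ref{conn} gives $\rho(I_k)\subset xS\cap S'$. Every $\GR$-orbit over $S'$ meets $\ol{S_k}$, so by Lemma \ref{dual} the only one in $K\tilde Y$ is $S_k'$. Hence $I_k=x\rho^{-1}(S)\cap S'_k$, which is part (ii).
\end{remark}

\end{document}
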